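\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Polynomial Lower Bound on the Share Size of an Ideal Access Structure for One-Bit Secrets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An access structure is ideal if some perfect secret sharing scheme realizes it with shares as short as the secret. Such a scheme may need a long secret. For a one-bit secret, the known lower bounds for ideal structures are logarithmic in the number $n$ of participants, and so is the known gap between perfect schemes and schemes with a small reconstruction error. In this paper, we show that both gaps can be polynomial in $n$. We construct an explicit access structure that is ideal for secrets of $O(n^{2/7})$ bits. For every $\lambda$, it also has a scheme with perfect secrecy and $2\lambda$-bit shares whose reconstruction fails with probability $2^{-\lambda}$. In contrast, every scheme that always reconstructs a one-bit secret has average share size greater than $n^{1/7}/200$. This bound holds for nonlinear schemes, and even when the views of an unqualified set under the two secrets may be at statistical distance $1/2$. For linear schemes and another choice of parameters, we determine the optimal share size to be $\Theta(\sqrt n)$.
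\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{} secret sharing scheme splits a secret among $n$ participants so that qualified sets can recover it and unqualified sets learn nothing about it. The first schemes, due to Shamir~\cite{shamir} and Blakley~\cite{blakley}, realize threshold structures. In a perfect scheme, a share that is ever needed cannot be shorter than the secret~\cite{kgh}, and an access structure is called ideal when some perfect scheme attains this bound~\cite{bd}. An ideal scheme, however, may require a long secret. Shamir's scheme uses shares of about $\lg n$ bits even when the secret is a single bit.

Kilian and Nisan (see~\cite{ccx}) and Bogdanov, Guo and Komargodski~\cite{bgk} proved that this logarithmic cost is unavoidable for thresholds. The same logarithm separates perfect schemes from statistical ones. For threshold two, random evaluation points give shares of $2\lambda$ bits for any $n$, at the price of a failure probability $2^{-\lambda}$.

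Two questions remain. First, how long must the shares of a one-bit secret be when the access structure is ideal? Second, how much can a small reconstruction error save? As far as we know, no gap larger than $O(\log n)$ has been proved for either question when the scheme is unrestricted. The polynomial lower bounds for other access structures~\cite{csirmaz,williamson} do not help. They bound the ratio of share size to secret size, and this ratio is one for an ideal structure.

We answer both questions with a polynomial lower bound for a single access structure. Its participants are divided into $r$ blocks, and a coalition can spell a $b$-bit word in each block. Two blocks that spell different words are qualified. Thus each word acts as one of $2^b$ participants in a $2$-threshold scheme, although only $2rb$ participants exist. The difficulty is that a word is held by $b$ participants, whose shares together are long enough to satisfy the Kilian--Nisan bound. We show that, after suitable conditioning, a word carries little more information about the other blocks than one share does.

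\subsection{Our Contributions}
We define access structures $\cA_{b,r}$ on $n=2rb$ participants and prove the following.
\begin{itemize}
\item $\cA_{b,r}$ is ideal for every secret length $\ell\ge b$. It also has a scheme with perfect secrecy, failure probability $2^{-\lambda}$ and $2\lambda$-bit shares, whatever $b$ and $r$ are (Theorem~\ref{thm:upper}).
\item For suitable $b$ and $r$, every scheme with zero reconstruction error has average share size $\Omega(n^{1/7})$ for a one-bit secret (Theorem~\ref{thm:main}). This improves the known bound for ideal structures exponentially. Taking $\lambda=\lceil\lg^2n\rceil$, it also separates perfect schemes from schemes with negligible error: polynomial shares against polylogarithmic ones.
\item For $r=2b+4$, the optimal share size of linear schemes is $\Theta(\sqrt n)$ (Theorem~\ref{thm:linear}).
\end{itemize}

\subsection{Related works}
Csirmaz~\cite{csirmaz} constructed structures in which some share is $\Omega(n/\log n)$ times as long as the secret, and Williamson~\cite{williamson} raised this to $\Omega(n)$. Applebaum and Arkis~\cite{aa} showed that very long secrets make the ratio constant for all $d$-uniform structures with fixed $d$. Beimel and Ishai~\cite{bi} gave efficient statistical schemes for structures with no known efficient perfect scheme, without proving a separation.

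For long secrets, errors can often be removed at little cost. Kapre~\cite{kapre} obtained perfect schemes of ratio arbitrarily close to one for the spanning sets of loopless almost-entropic matroids, and reports a later approximation theorem of Peng~\cite{peng} for all finite structures. Our result shows that removing the error is expensive for short secrets.

The closest earlier separations concern two-party conditional disclosure of secrets~\cite{aarv,av}. For non-equality of $b$-bit inputs, perfect correctness needs $\Omega(b)$ bits of communication, whereas hashing gives constant communication with constant error. The corresponding access structure has one participant per input, so this gap is again logarithmic in the number of participants.

We use several known ideas. The statistical scheme uses the hashing just mentioned. In the ideal scheme, a complete block computes a mask plus the secret times the polynomial encoding of a word. This is the form of a share in the $2$-threshold scheme of Cheng, Cao, Lin and Yu~\cite{cheng}, which we take over a field and split digit by digit. The linear bound ends with a Kraft inequality, as do the $2$-threshold bounds in~\cite{ccx,kny}. Coupling two sharings on an unqualified set comes from the Kilian--Nisan argument and~\cite{bgk}. Reducing correlations by conditioning on a random sample is due to Montanari~\cite{montanari} and Raghavendra and Tan~\cite{rt}, and conditionally independent copies were used by Zhang and Yeung~\cite{zy}. The new step is to apply this conditioning to two coupled sharings on disjoint sets of blocks, and then to splice two copies of the pair.

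\subsection{Organization}
Section~\ref{sec:models} gives the definitions and two information-theoretic lemmas. Section~\ref{sec:structure} presents the access structure, its two schemes and the bound for linear schemes. Section~\ref{sec:general} proves the bound for all schemes. Section~\ref{sec:conclusion} lists the remaining questions, and the appendix proves an averaging lemma.

\section{Models and Notations}\label{sec:models}
We write $[n]=\{1,\dots,n\}$, $\lg$ for the binary logarithm, and $F_q$ for the field with $q$ elements. All random variables take finitely many values.

\subsection{Secret Sharing Scheme}
An access structure $\cA$ is a monotone collection of non-empty sets of participants. Its members are qualified, and all other sets are unqualified.

\begin{definition}
A scheme for $\ell$-bit secrets assigns a finite set $\Sigma_P$ to each participant $P$, and a distribution $\mu_s$ on $\prod_P\Sigma_P$ to each secret $s$. It is an $(\varepsilon,\delta)$-scheme for $\cA$ if it meets two requirements.
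\begin{itemize}
\item Correctness: each qualified set has a function of its shares that equals $s$ with probability at least $1-\varepsilon$ under $\mu_s$, for every $s$.
\item Secrecy: for each unqualified set, the distributions of its shares under any two secrets are at total variation distance at most $\delta$.
\end{itemize}
A $(0,0)$-scheme is perfect. The share size of $P$ is $B(P)=\lg|\Sigma_P|$, and $\bar B$ is its average over all participants. A perfect scheme is ideal if $B(P)=\ell$ for all $P$.
\end{definition}

We write $Z(A)$ for the shares of a set $A$ in a share vector $Z$. Restricting a scheme to two secrets gives a one-bit scheme, so a lower bound for $\ell=1$ holds for every $\ell$. Zero-error correctness will be used only through the following observation.

\begin{lemma}\label{lem:agree}
In a scheme with $\varepsilon=0$, a vector in the support of $\mu_0$ and a vector in the support of $\mu_1$ cannot agree on a qualified set.
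\end{lemma}
\begin{proof}
The reconstruction function of that set would have to output both $0$ and $1$ on one input.
\end{proof}

\begin{definition}
A linear scheme over $F_q$ consists of a nonzero linear form $\tau$ and spaces $L(P)$ of linear forms on a finite-dimensional vector space. With $L(A)=\sum_{P\in A}L(P)$, we require that $\tau\in L(A)$ exactly when $A$ is qualified. The dealer picks a uniform vector $v$ with $\tau(v)=s$ and gives $P$ the values of $L(P)$ at $v$. Thus $B(P)=\lg|L(P)|$.
\end{definition}

For comparison, we recall the bound for thresholds.

\begin{theorem}[\cite{ccx,bgk}]\label{thm:known}
For $1<k<n$, every perfect $k$-out-of-$n$ scheme has a share of size at least $\max\{\lg(n-k+2),\lg(k+1)\}$.
\end{theorem}

\subsection{Information Measures}
Entropy $H$ and mutual information $I$ are measured in bits. We use the chain rule, data processing and Fano's inequality~\cite{ct}, together with two elementary lemmas.

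\begin{lemma}\label{lem:cond}
Let $\mathcal E$ be an event of probability at least $1/2$, and let $I_{\mathcal E}$ denote mutual information under the law conditioned on $\mathcal E$. Then
\[
I_{\mathcal E}(U_1;U_2\mid U_3)\le 2I(U_1;U_2\mid U_3)+2 .
\]
\end{lemma}
\begin{proof}
Let $e$ be the indicator of $\mathcal E$. Then
\[
\tfrac12 I_{\mathcal E}(U_1;U_2\mid U_3)\le I(U_1;U_2\mid U_3,e)\le I(U_1;U_2,e\mid U_3)\le I(U_1;U_2\mid U_3)+1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:copy}
Suppose that $(U_1,U_2)$ always lies in a set $S$. Given $\Theta$, let $U_2'$ have the same law as $U_2$ and be independent of $U_1$. Then
\[
\Pr[(U_1,U_2')\notin S]\le I(U_1;U_2\mid\Theta).
\]
\end{lemma}
\begin{proof}
The right side is the relative entropy of the law of $(\Theta,U_1,U_2)$ with respect to that of $(\Theta,U_1,U_2')$. By data processing, it is at least $-\lg\Pr[(U_1,U_2')\in S]$. Finally, $-\lg(1-t)\ge t$ for $0\le t\le1$.
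\end{proof}

\section{An Ideal Access Structure with Short Statistical Shares}\label{sec:structure}

\subsection{Proposed Structure and Schemes}
Let $b,r\ge2$. The participants are $P_{j,i,\beta}$ with $j\in[r]$, $i\in[b]$ and $\beta\in\{0,1\}$. We call $j$ the \emph{block} and $i$ the \emph{position}. For a word $w\in\{0,1\}^b$, let
\[
\cD_j(w)=\{P_{j,i,w(i)}:i\in[b]\},
\]
where $w(i)$ is the $i$-th bit of $w$. A set containing $\cD_j(w)$ \emph{spells} $w$ in block $j$.

\begin{definition}
A set is qualified in $\cA_{b,r}$ if it contains both $P_{j,i,0}$ and $P_{j,i,1}$ for some $j,i$, or if it spells different words in two different blocks.
\end{definition}

In particular, an unqualified set may spell the same word in any number of blocks and hold incomplete words in all the others.

Both schemes have one form. Let $F$ be a finite field of characteristic two, let $c_1,\dots,c_b\in F$, and put $c(w)=\sum_iw(i)c_i$. To share $s\in F$, the dealer chooses $\rho$ and the elements $\rho_{j,i}$ uniformly in $F$, subject to $\sum_i\rho_{j,i}=\rho$ for every $j$. Participant $P_{j,i,\beta}$ receives
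\begin{equation}\label{eq:share}
\rho_{j,i}+\beta s c_i .
\end{equation}
\begin{itemize}
\item \emph{Ideal scheme.} Take $F=F_{2^\ell}=F_2(\xi)$ with $\ell\ge b$, and fix $c_i=\xi^{i-1}$.
\item \emph{Statistical scheme.} Take $F=F_{2^\lambda}$. The dealer draws the $c_i$ independently and uniformly, and also gives $c_i$ to every participant at position $i$.
\end{itemize}

\begin{theorem}\label{thm:upper}
The first scheme is an ideal linear scheme for $\cA_{b,r}$. The second is a $(2^{-\lambda},0)$-scheme for $\cA_{b,r}$ with $\lambda$-bit secrets and $2\lambda$-bit shares.
\end{theorem}

\subsection{Proofs of Correctness and Secrecy}
\noindent\textbf{The proof of Correctness.}
The two values \eqref{eq:share} at position $i$ of a block add up to $sc_i$. The values of $\cD_j(w)$ add up to $\rho+s\,c(w)$, so two blocks spelling $w\ne w'$ obtain $s\,c(w\oplus w')$. In either case, a qualified set knows $s\,c(v)$ and $c(v)$ for a nonzero word $v$ that depends only on the set. It recovers $s$ unless $c(v)=0$. This never happens in the ideal scheme, because $1,\xi,\dots,\xi^{b-1}$ are linearly independent over $F_2$. In the statistical scheme, $c(v)$ is uniform, so it vanishes with probability $2^{-\lambda}$.

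\smallskip
\noindent\textbf{The proof of Secrecy.}
Fix the $c_i$ and an unqualified set $A$. Let $w$ be the word spelled by $A$, or any word if it spells none. Put $d_{j,i}=\beta c_i$ whenever $P_{j,i,\beta}\in A$. This is well defined, since $A$ has at most one participant at each position of each block. A block in which $A$ spells no word has an empty position. We can therefore choose the remaining $d_{j,i}$ so that $\sum_id_{j,i}=c(w)$ for all $j$. The translation
\[
\rho\mapsto\rho+s\,c(w),\qquad \rho_{j,i}\mapsto\rho_{j,i}+s\,d_{j,i}
\]
permutes the dealer's choices. The shares of $A$ for secret $s$ equal its shares for secret $0$ under the translated choice. Their distribution is thus independent of $s$ for every value of the $c_i$. This proves Theorem~\ref{thm:upper}.

\smallskip
\noindent\textbf{Example.}
Let $b=r=\ell=2$, $\xi^2=\xi+1$ and $s=\xi$. Suppose that $\rho=1$, $(\rho_{1,1},\rho_{1,2})=(\xi,\xi+1)$ and $(\rho_{2,1},\rho_{2,2})=(0,1)$. The set $\cD_1(10)$ holds $0$ and $\xi+1$, and $\cD_2(01)$ holds $0$ and $\xi$. These four shares add up to $1$. Dividing by $c(11)=1+\xi$ gives $s=\xi$.

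\subsection{The Share Size of Linear Schemes}\label{sec:linear}
Both lower bounds start with the same reduction. Suppose that $\bar B\le m/4$. Call a block \emph{light} if its share sizes add up to at most $bm$. The average over all blocks is at most $bm/2$, so at least $r/2$ blocks are light. In each light block, fix a \emph{key position} whose two share sizes add up to at most $m$. Let $\cV_j(w)$ be $\cD_j(w)$ without its participant at the key position.

\begin{theorem}\label{thm:linear}
If $r\ge2b+4$, every linear scheme for $\cA_{b,r}$, over any finite field, has $\bar B\ge b/16$. Hence the optimal share size of linear schemes for $\cA_{b,2b+4}$ is $\Theta(b)=\Theta(\sqrt n)$.
\end{theorem}
\begin{proof}
Put $m=4\bar B$ and write $\|U\|=\lg|U|$ for a space $U$. Choose a uniform list $g_1,g_2,\pi_1,\dots,\pi_b$ of distinct light blocks. Independently choose uniform words $x,w_1,\dots,w_b$ and a uniform $p\in\{0,\dots,b-1\}$. Let
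\[
\Pi_p=\sum_{t\le p}L(\cV_{\pi_t}(w_t)).
\]
A bar denotes the image modulo $\Pi_p$, and $L_j$ denotes the sum of all spaces in block $j$. We have $\bar\tau\ne0$, because the set defining $\Pi_p$ is unqualified. Also $\tau\in L_j$ for every $j$. Define
\[
U_1(x)=\overline{L(\cD_{g_1}(x))}\cap\bar L_{g_2},\qquad
U_2(x)=\overline{L(\cD_{g_2}(x))}\cap\bar L_{g_1},\qquad
U(x)=U_1(x)+U_2(x).
\]

First fix all choices except $x$. Spelling $x$ in both $g_1$ and $g_2$ leaves the set unqualified, so $\bar\tau\notin U(x)$. For $x\ne x'$, correctness gives $\bar\tau=y+y'$ with $y\in\overline{L(\cD_{g_1}(x))}$ and $y'\in\overline{L(\cD_{g_2}(x'))}$. Since $\bar\tau$ lies in both $\bar L_{g_1}$ and $\bar L_{g_2}$, we get $y\in U_1(x)$ and $y'\in U_2(x')$.

Let $\kappa$ be a uniform linear functional on the quotient space subject to $\kappa(\bar\tau)=1$. It vanishes on $U(x)$ with probability $2^{-\|U(x)\|}$. By the preceding paragraph, these events are disjoint for different $x$. Hence $\sum_x2^{-\|U(x)\|}\le1$, and convexity gives $\E\|U(x)\|\ge b$.

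Next, removing the key participant gives
\[
\|U_1(x)\|\le m+\bigl\|\overline{L(\cV_{g_1}(x))}\cap\bar L_{g_2}\bigr\| .
\]
The last term is the decrease of $\|\bar L_{g_2}\|$ when $L(\cV_{g_1}(x))$ is added to $\Pi_p$. Exchanging $(g_1,x)$ with $(\pi_{p+1},w_{p+1})$ shows that its expectation for fixed $p$ is $f(p)-f(p+1)$, where
\[
f(p)=\E\|(L_{g_2}+\Pi_p)/\Pi_p\|\in[0,bm].
\]
The average of this difference over $p$ is at most $m$. Thus $\E\|U_1(x)\|\le2m$, and likewise for $U_2$. Therefore $b\le4m=16\bar B$. The matching upper bound is Theorem~\ref{thm:upper} with $\ell=b$.
\end{proof}

\section{The Share Size of General Schemes}\label{sec:general}
We now remove linearity and weaken secrecy.

\begin{theorem}\label{thm:main}
Let $m\ge1$ be an integer, $b\ge1000m^2$ and $r\ge330mb^2$. Every $(0,1/2)$-scheme for $\cA_{b,r}$ with a one-bit secret has $\bar B>m/4$. In particular, for $b=1000m^2$ and $r=330mb^2$,
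\[
\bar B>n^{1/7}/200 .
\]
\end{theorem}

The last statement follows from the first because $n=6.6\cdot10^{11}m^7<(50m)^7$.

We will sample a sharing $X$ of $0$ and a sharing $Y$ of $1$ that agree on a random word $x$ in many blocks, and reveal a part $\Theta$ of this pair. If the shares are short, $\Theta$ says little about $x$, yet two unrevealed blocks are nearly independent given $\Theta$. We can then take these two blocks from two copies of the experiment. The result is usually still a valid pair of sharings, and it agrees on two different words. This contradicts Lemma~\ref{lem:agree}.

\subsection{Comparison}
Table~\ref{tab} compares our structures with the $2$-threshold structure. All three are ideal and have the same statistical share size. By Theorem~\ref{thm:known} and Shamir's scheme, every threshold $1<k<n$ has the same zero-error order as $k=2$. The upper bounds in the last two rows come from the ideal scheme with $\ell=b$.

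\begin{table}[h]
\centering
\caption{Share sizes for a one-bit secret.}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
structure & failure probability $2^{-\lambda}$ & perfect schemes considered & perfect share size\\\hline
$2$-threshold~\cite{ccx} & $2\lambda$ & all & $\Theta(\log n)$\\\hline
Theorem~\ref{thm:linear} & $2\lambda$ & linear & $\Theta(n^{1/2})$\\\hline
Theorem~\ref{thm:main} & $2\lambda$ & all & $\Omega(n^{1/7})$ and $O(n^{2/7})$\\\hline
\end{tabular}
\end{table}

\subsection{The Coupled Experiment}
Assume for contradiction that a $(0,1/2)$-scheme has $\bar B\le m/4$. Define light blocks and the sets $\cV_j(w)$ as in Section~\ref{sec:linear}. For a share vector $Z$ and a set $S$ of blocks, $Z_S$ denotes all shares in these blocks. We abbreviate $\{j\}$ to $j$. Put
\[
K=40m,\qquad u=2K+2\le82m,\qquad N=ub^2 .
\]

A \emph{configuration} is a uniform list of distinct light blocks, divided into
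\begin{itemize}
\item $u$ blocks $g_1,g_2,a_1,\dots,a_K,a_1',\dots,a_K'$, which form the set $G$;
\item $b$ batches of $u-1$ blocks each;
\item $N$ blocks $\pi_1,\dots,\pi_N$;
\end{itemize}
together with independent uniform integers $q\in\{0,\dots,b-1\}$ and $p\in\{0,\dots,N-1\}$. The list has at most $2ub^2\le r/2$ blocks, so it exists. Let $W$ be the union of the first $q$ batches, and let $T=G\cup W$. Then $|T|\le ub$.

Every entropy and mutual information below is computed for a fixed configuration, and $\E$ denotes the average over configurations. Inside such an average, $j\in G$ refers to a fixed place in the list.

The \emph{real experiment} for $s\in\{0,1\}$ draws $Z\sim\mu_s$ and independent uniform words $x,w_1,\dots,w_p$. Define
\[
\Pi=\bigl(w_t,Z(\cV_{\pi_t}(w_t))\bigr)_{t\le p},\qquad
D_j=Z(\cD_j(x))\quad(j\in G),\qquad
\Lambda=(\Pi,x,D_G),
\]
where $D_S=(D_j)_{j\in S}$. We write $I_s$ for mutual information in this experiment.

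\begin{lemma}\label{lem:average}
For $s\in\{0,1\}$ and $j\in G$,
\[
\E\,I_s(D_j;Z_{T\setminus j}\mid\Pi,x)\le2m,\qquad
\E\,I_s(Z_{g_1};x,Z_{G\setminus g_1}\mid\Pi,Z_W)\le m .
\]
\end{lemma}
\begin{proof}
See the appendix.
\end{proof}

For every value of the words, the shares in $\Lambda$ belong to an unqualified set. Hence the laws $\nu_0,\nu_1$ of $\Lambda$ in the two real experiments are at distance at most $1/2$. Their pointwise minimum $\nu$ therefore has total mass at least $1/2$.

The \emph{coupled experiment} first draws $\Lambda$ from the normalization of $\nu$. Given $\Lambda$, it independently draws $X$ and $Y$ from the conditional laws of $Z$ in the real experiments for $0$ and $1$, respectively. Thus $X$ and $Y$ lie in the supports of $\mu_0$ and $\mu_1$, and
\begin{equation}\label{eq:coupling}
I(X;Y\mid\Lambda)=0,\qquad X(\cD_j(x))=Y(\cD_j(x))=D_j\quad(j\in G).
\end{equation}
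This experiment depends on $G$ only as a set. From now on, $H$ and $I$ without a subscript refer to it.

In the real experiment for $0$, accept the outcome with probability $\nu(\Lambda)/\nu_0(\Lambda)$. Acceptance has probability at least $1/2$. Conditioned on it, $(\Lambda,Z)$ has the law of $(\Lambda,X)$. In particular, every value of $x$ has probability at most $2^{1-b}$ in the coupled experiment, so
\begin{equation}\label{eq:Hx}
H(x)\ge b-1 .
\end{equation}
In the real experiment, $x$ is independent of $(\Pi,Z)$. Put $\sigma_j^X=I(D_j;X_{T\setminus j}\mid\Pi,x)$. Lemmas~\ref{lem:cond} and~\ref{lem:average}, with $m\ge1$, now give
\begin{align}
I(x;\Pi,X)&\le2,\label{eq:indep}\\
\E\,\sigma_j^X&\le6m\qquad(j\in G),\label{eq:sigma}\\
\E\,I(X_{g_1};x,X_{G\setminus g_1}\mid\Pi,X_W)&\le4m.\label{eq:tau}
\end{align}
The same three bounds hold with $Y$ in place of $X$.

For $0\le k\le K$, let $J_k=\{a_1,\dots,a_k\}$ and $J_k'=\{a_1',\dots,a_k'\}$. The revealed part of the pair is
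\[
\Theta_k=\bigl(\Pi,\;X_{W\cup J_k},\;Y_{W\cup J_k'}\bigr).
\]
The sets $J_k$ and $J_k'$ are disjoint on purpose: seeing both $X_j$ and $Y_j$ for one $j\in G$ would reveal $x$.

\subsection{Proof of the Lower Bound}
We first show that $\Theta_k$ says little about the word.

\begin{lemma}\label{lem:little}
For every $k$, we have $\E\,I(x;\Theta_k)\le4+6mu$.
\end{lemma}
\begin{proof}
Write $J=J_k$, $X^*=X_{W\cup J_k}$ and $Y^*=Y_{W\cup J_k'}$. By the chain rule and \eqref{eq:indep} for both $X$ and $Y$,
\begin{align*}
I(x;\Theta_k)&=I(x;\Pi,X^*)+I(x;Y^*\mid\Pi,X^*)\\
&\le2+I(x,X^*;Y^*\mid\Pi)\\
&=2+I(x;Y^*\mid\Pi)+I(X^*;Y^*\mid\Pi,x)\\
&\le4+I(X^*;Y^*\mid\Pi,x).
\end{align*}
Moreover,
\begin{align*}
I(X^*;Y^*\mid\Pi,x)
&\le I(X^*;D_{G\setminus J}\mid\Pi,x)+I(X^*;Y^*\mid\Pi,x,D_{G\setminus J})\\
&\le I(X^*;D_{G\setminus J}\mid\Pi,x)+I(D_J;Y^*\mid\Pi,x,D_{G\setminus J}),
\end{align*}
where the second inequality uses $I(X^*;Y^*\mid\Lambda)=0$.

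Expand the last two terms by the chain rule, one block at a time. A block $j\in G\setminus J$ contributes $I(X^*;D_j\mid\Pi,x,D_S)$ for some $S\subseteq G\setminus j$. The pair $(X^*,D_S)$ is a function of $(x,X_{T\setminus j})$, so this contribution is at most $\sigma_j^X$. A block $j\in J$ contributes $I(D_j;Y^*\mid\Pi,x,D_S)$ for some $S\subseteq G\setminus j$. Since $j\notin J_k'$, the pair $(Y^*,D_S)$ is a function of $(x,Y_{T\setminus j})$, and the contribution is at most $\sigma_j^Y$. There are $u$ blocks in all, so \eqref{eq:sigma} completes the proof.
\end{proof}

Next we bound the dependence between the blocks $g_1$ and $g_2$. Put
\[
\eta_k^X=I(X_{g_1};X_{g_2}\mid\Theta_k),\qquad
\eta_k^Y=I(Y_{g_1};Y_{g_2}\mid\Theta_k).
\]

\begin{lemma}\label{lem:pair}
We have $\sum_{k=0}^{K-1}\E\,\eta_k^X\le10m$ and $\sum_{k=0}^{K-1}\E\,\eta_k^Y\le10m$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $X$. Let $h(k)=\E\,H(X_{g_1}\mid\Theta_k)$. Exchanging $g_2$ and $a_{k+1}$ in the list preserves the distribution of the configuration. It changes neither the coupled experiment nor $\Theta_k$. Hence
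\[
\E\,\eta_k^X=h(k)-\E\,H(X_{g_1}\mid\Theta_k,X_{a_{k+1}})\le h(k)-h(k+1),
\]
and the sum is at most $h(0)-h(K)$.

Write $T'=T\setminus g_1$. The variable $\Theta_0$ contains $(\Pi,X_W)$, and $\Theta_K$ is a function of $(\Pi,x,X_{T'},Y_{T'})$. Therefore
\[
H(X_{g_1}\mid\Theta_0)-H(X_{g_1}\mid\Theta_K)
\le I(X_{g_1};x,X_{G\setminus g_1}\mid\Pi,X_W)+I(X_{g_1};Y_{T'}\mid\Pi,x,X_{T'}).
\]
The first term on the right has average at most $4m$ by \eqref{eq:tau}. For the second, note that $D_{G\setminus g_1}$ is a function of $(x,X_{T'})$ and also of $(x,Y_{T'})$. Using \eqref{eq:coupling} in the middle step,
\begin{align*}
I(X_{g_1};Y_{T'}\mid\Pi,x,X_{T'})
&\le I(X;Y_{T'}\mid\Pi,x,D_{G\setminus g_1})\\
&\le I(D_{g_1};Y_{T'}\mid\Pi,x,D_{G\setminus g_1})\\
&\le\sigma_{g_1}^Y .
\end{align*}
Its average is at most $6m$ by \eqref{eq:sigma}.
\end{proof}

The last lemma is the only place where correctness is used.

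\begin{lemma}\label{lem:splice}
For every configuration and every $k$,
\[
H(x\mid\Theta_k)\le1+b\,(\eta_k^X+\eta_k^Y).
\]
\end{lemma}
\begin{proof}
Given $\Theta_k$, draw an independent copy $(x',X',Y')$ of $(x,X,Y)$. Let $S_s$ be the projection of the support of $\mu_s$ to the blocks $g_1,g_2$. By Lemma~\ref{lem:copy}, outside an event of probability at most $\eta_k^X+\eta_k^Y$ we have both
\[
(X_{g_1},X'_{g_2})\in S_0\qquad\text{and}\qquad(Y_{g_1},Y'_{g_2})\in S_1 .
\]
In that case the two pairs extend to a vector in the support of $\mu_0$ and a vector in the support of $\mu_1$. By \eqref{eq:coupling}, these vectors agree on $\cD_{g_1}(x)\cup\cD_{g_2}(x')$. Lemma~\ref{lem:agree} says that this set is unqualified, so $x=x'$.

It follows that $\Pr[x\ne x']\le\eta_k^X+\eta_k^Y$. Conditional independence and Fano's inequality give
\[
H(x\mid\Theta_k)=H(x\mid\Theta_k,x')\le H(x\mid x')\le1+b\Pr[x\ne x'].\qedhere
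\]
\end{proof}

\noindent\textbf{The proof of Theorem~\ref{thm:main}.}
By \eqref{eq:Hx} and Lemma~\ref{lem:splice}, for every configuration and every $k$,
\[
b-1\le I(x;\Theta_k)+1+b\,(\eta_k^X+\eta_k^Y).
\]
Average over the configuration and over $k\in\{0,\dots,K-1\}$. Lemmas~\ref{lem:little} and~\ref{lem:pair} give
\[
b-1\le5+6mu+\frac{20m}{K}\,b=5+6mu+\frac b2 .
\]
Hence $b\le12+12mu\le996m^2$, which contradicts $b\ge1000m^2$.\hfill$\square$

\section{Conclusion and Discussion}\label{sec6}\label{sec:conclusion}
We have shown that an ideal access structure can require shares of $n^{\Omega(1)}$ bits for a one-bit secret. The same structure has shares of size independent of $n$ once a fixed positive failure probability is allowed. The cost comes from zero-error reconstruction, since it remains when secrecy is only statistical. For linear schemes we determined the share size up to a constant factor.

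The following questions remain open.

1) For the parameters of Theorem~\ref{thm:main}, the optimal share size lies between $\Omega(\sqrt b)$ and $b$. Can a nonlinear scheme beat the linear bound $\Omega(b)$? More generally, how large can the exponent be for an ideal structure?

2) Does a superlogarithmic lower bound hold for classical ideal families, such as the multilevel structures of Simmons~\cite{simmons}?

3) Can the step from statistical to perfect secrecy have a polynomial cost when reconstruction is already free of error?

\section{Appendices}
\noindent\textbf{Proof of Lemma~\ref{lem:average}.}
All entropies in this proof refer to the real experiment for $s$. Write $\Pi_p$ and $W_q$ to show the dependence on $p$ and $q$.

For the first bound, let $V_j=Z(\cV_j(x))$. The tuple $D_j$ consists of $V_j$ and one share at the key position, and that share has entropy at most $m$ given $x$. Since $x$ is independent of $(\Pi_p,Z)$,
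\[
I_s(D_j;Z_{T\setminus j}\mid\Pi_p,x)
\le m+H(Z_{T\setminus j}\mid\Pi_p)-H(Z_{T\setminus j}\mid\Pi_p,x,V_j).
\]
For $0\le p\le N$, let $f(p)$ be the average of $H(Z_{T\setminus j}\mid\Pi_p)$ over the list and $q$. All listed blocks are light and $|T|\le ub$, so $0\le f(p)\le ub^2m=Nm$.

Exchange the blocks $j$ and $\pi_{p+1}$ in the list. This preserves the distribution of the list and leaves $T\setminus j$ and $\Pi_p$ unchanged. It turns $(x,V_j)$ into an entry with the same joint law as the next entry of $\Pi_{p+1}$. Thus, for fixed $p$, the right side above has average $m+f(p)-f(p+1)$. Averaging over $p$ gives at most $m+f(0)/N\le2m$.

For the second bound, independence of $x$ gives
\[
I_s(Z_{g_1};x,Z_{G\setminus g_1}\mid\Pi,Z_{W_q})
=H(Z_{g_1}\mid\Pi,Z_{W_q})-H(Z_{g_1}\mid\Pi,Z_{W_q},Z_{G\setminus g_1}).
\]
For $0\le q\le b$, let $\phi(q)\in[0,bm]$ be the average of $H(Z_{g_1}\mid\Pi,Z_{W_q})$ over the list and $p$. The set $G\setminus g_1$ has $u-1$ blocks, so we may exchange it with batch $q+1$. For fixed $q$, the right side therefore has average $\phi(q)-\phi(q+1)$. Averaging over $q$ gives at most $\phi(0)/b\le m$.\hfill$\square$

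\begin{thebibliography}{99}
\bibitem{shamir} A.~Shamir, ``How to share a secret,'' \emph{Commun. ACM}, vol.~22, no.~11, pp.~612--613, 1979.
\bibitem{blakley} G.~R. Blakley, ``Safeguarding cryptographic keys,'' in \emph{Proc. AFIPS National Computer Conference}, 1979, pp.~313--317.
\bibitem{kgh} E.~Karnin, J.~Greene, and M.~Hellman, ``On secret sharing systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~1, pp.~35--41, 1983.
\bibitem{bd} E.~F. Brickell and D.~M. Davenport, ``On the classification of ideal secret sharing schemes,'' \emph{J. Cryptology}, vol.~4, pp.~123--134, 1991.
\bibitem{ccx} I.~Cascudo, R.~Cramer, and C.~Xing, ``Bounds on the threshold gap in secret sharing and its applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~9, pp.~5600--5612, 2013. Includes the unpublished 1990 bound of J.~Kilian and N.~Nisan.
\bibitem{bgk} A.~Bogdanov, S.~Guo, and I.~Komargodski, ``Threshold secret sharing requires a linear-size alphabet,'' \emph{Theory of Computing}, vol.~16, no.~2, pp.~1--18, 2020.
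\bibitem{csirmaz} L.~Csirmaz, ``The size of a share must be large,'' \emph{J. Cryptology}, vol.~10, pp.~223--231, 1997.
\bibitem{williamson} C.~Williamson, ``Secret sharing at the Shannon ceiling,'' arXiv:2608.17047, 2026.
\bibitem{aa} B.~Applebaum and B.~Arkis, ``On the power of amortization in secret sharing: $d$-uniform secret sharing and CDS with constant information rate,'' \emph{ACM Trans. Comput. Theory}, vol.~12, no.~4, 2020.
\bibitem{bi} A.~Beimel and Y.~Ishai, ``On the power of nonlinear secret-sharing,'' \emph{SIAM J. Discrete Math.}, vol.~19, no.~1, pp.~258--280, 2005.
\bibitem{kapre} S.~Kapre, ``Duality can increase the complexity of perfect secret sharing,'' arXiv:2612.42440, 2026.
\bibitem{peng} X.~Peng, ``Perfect secret sharing at the almost-entropic optimum,'' Hexagon 2612.02757v1, 2026, as cited in~\cite{kapre}.
\bibitem{aarv} B.~Applebaum, B.~Arkis, P.~Raykov, and P.~N. Vasudevan, ``Conditional disclosure of secrets: Amplification, closure, amortization, lower-bounds, and separations,'' in \emph{Proc. CRYPTO}, 2017.
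\bibitem{av} B.~Applebaum and P.~N. Vasudevan, ``Placing conditional disclosure of secrets in the communication complexity universe,'' in \emph{Proc. ITCS}, 2019, pp.~4:1--4:14.
\bibitem{cheng} Q.~Cheng, H.~Cao, S.-J. Lin, and N.~Yu, ``A construction of evolving $k$-threshold secret sharing scheme over a polynomial ring,'' arXiv preprint, Feb. 2024.
\bibitem{kny} I.~Komargodski, M.~Naor, and E.~Yogev, ``How to share a secret, infinitely,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~6, pp.~4179--4190, 2018.
\bibitem{montanari} A.~Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, no.~4, pp.~385--403, 2008.
\bibitem{rt} P.~Raghavendra and N.~Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. SODA}, 2012.
\bibitem{zy} Z.~Zhang and R.~W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~4, pp.~1440--1452, 1998.
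\bibitem{ct} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.
\bibitem{simmons} G.~J. Simmons, ``How to (really) share a secret,'' in \emph{Proc. CRYPTO '88}, pp.~390--448.
\end{thebibliography}

\end{document}
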